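\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\stm}[2]{\par\medskip\noindent{\bf #1} {\em #2}\par\medskip}
\newcommand{\pf}{\noindent{\sc Proof:} }
\newcommand{\step}[1]{\par\medskip\noindent{\em #1} }

\begin{document}

\title[The range of the commuting probability function]
{The range of the commuting probability function: decidable points, undecidable families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pr(G)$ be the probability that two random elements of a finite group $G$ commute. The range of $\Pr$ is understood as an ordered set, since Eberhard and Browning have proved Joseph's conjectures. We ask whether it can be written down. We show that each value is taken on only finitely many isoclinism classes, which an algorithm can list. On the other hand, no algorithm decides whether a given $f\in\mathbb{Q}[t]$ has $f(1/n)$ in the range for some integer $n\ge 2$. This happens in every neighbourhood of one fixed limit point, near which there is no finite list of values like Rusin's, even for $2$-groups.
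\end{abstract}

\maketitle

\section{Introduction}

The {\em commuting probability} of a finite group $G$ is
\begin{equation}
\Pr(G):=\frac{|\{(x,y)\in G^2: xy=yx\}|}{|G|^2}=\frac{k(G)}{|G|},
\end{equation}
where $k(G)$ is the class number. We write $\PP$ for the set of all its values. Gustafson \cite{Gus} observed that $\PP$ misses $(5/8,1)$. The basic structural fact about groups with large commuting probability is due to Neumann. We quote it in the form of \cite[Theorem 2.4]{E}, whose proof is effective.

\stm{Theorem 1.1 (P.M. Neumann \cite{N}).}{From a rational $\epsilon>0$ one can compute an integer $M=M(\epsilon)\ge2$ such that every finite group $G$ with $\Pr(G)\ge\epsilon$ has a normal subgroup $H$ with $H'\subseteq Z(H)$, $(G:H)\le M$ and $|H'|\le M$.}

The problem of determining $\PP$ has been approached in two ways.

(i) One can list all values above a threshold. Rusin \cite{R} did so for $11/32$ (see \cite{DN} for corrections). The list consists of the family $\frac12(1+4^{-s})$ and finitely many other numbers. Similarly one can fix a value and classify the groups. For instance, Buckley and MacHale \cite{BM} found exactly three isoclinism classes with $\Pr(G)=1/3$.

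(ii) One can study $\PP$ as a whole. Joseph \cite{Jo} conjectured that its limit points are rational, that none is approached from below, and that $\PP\cup\{0\}$ is closed. Hegarty \cite{He} proved the first two conjectures above $2/9$, Eberhard proved them in full, and Browning proved the third and found the order type:

\stm{Theorem 1.2 (Eberhard \cite{E}, Browning \cite{B}).}{The set $\PP\cup\{0\}$ is closed, and $\PP$ is well ordered by $>$, with order type $\omega^\omega$.}

This gives the shape of $\PP$, but does not say which numbers belong to it. It does suggest that Rusin's list could be continued indefinitely, by adding further families such as the values $\frac14(1+\frac3n)$, $n$ odd, taken by dihedral groups. We are led to the following question:

\medskip
{\em Can the range of $\Pr$ be described explicitly above every positive threshold?}
\medskip

We show that single values can always be recognised, but that one-parameter families cannot.

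\stm{Main Theorem.}{(i) From a rational $\epsilon>0$ one can compute $C_\epsilon$ such that, if $\Pr(G)=a/b\ge\epsilon$ in lowest terms, then
\begin{equation}\label{centre}
b^{1/2}\le (G:Z(G))\le b^{C_\epsilon}.
\end{equation}
Each rational number is the commuting probability of only finitely many isoclinism classes, and there is an algorithm which lists them. In particular, membership of $\PP$ is decidable.

(ii) There is a fixed integer $r$ for which the following problem is undecidable. Given a polynomial
\begin{equation}\label{poly}
f(t)=2^{-r}\left(1+t^{a_1}+\cdots+t^{a_{2^r-1}}\right),\qquad 0<a_1<\cdots<a_{2^r-1},
\end{equation}
are there an integer $n\ge2$ and a finite group $G$ with $\Pr(G)=f(1/n)$?

The problem stays undecidable if we ask for infinitely many $n$, or restrict $G$ to any class containing the $2$-groups of class two. In each version we may also require $f(1/2)<2^{-r}+\delta$, for any fixed $\delta>0$.}

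Because $r$ is fixed, we can conclude that a list of Rusin's kind does not even exist.

\stm{Corollary 1.3.}{(i) For every $\delta>0$, the set of values of $\Pr$ on finite $2$-groups differs, inside $(2^{-r},2^{-r}+\delta)$, from every finite union of sets
\[
\{g(2^{-s_1},\dots,2^{-s_k}): s_1,\dots,s_k\in\mathbb{N}_0\},\qquad g\in\mathbb{Q}[t_1,\dots,t_k].
\]
(ii) When the problem in part (ii) of the Main Theorem has a solution, the least $n$ is not bounded by any computable function of $\deg f$.}

Part (i) of the Main Theorem comes from making the arguments of Eberhard and Browning quantitative. Part (ii) is the principal result. Its starting point is that certain values of $\Pr(G)$ force $G$ to be nilpotent of class two, and that their binary digits then record the ranks of all the commutator forms of $G$. We encode a Turing machine in these ranks. The closest precedents for the encoding are the undecidability theorems of K\"uhne and Yashfe \cite{KY} for multilinear matroids, and of Fu, Miller and Slofstra \cite{FMS} for quantum correlations of constant size. Division rings are used in a related setting in \cite{KPY}. We do not need the results of these three papers.

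Section 2 collects preliminary material, Section 3 contains the proofs, and Section 4 records some remaining questions.

\section{Preliminaries}

All groups are finite. Unless otherwise stated, vector spaces and algebras are over $\F$, and algebras are associative with $1$. We write $\widehat{A}$ for the character group of an abelian group $A$. Two groups are {\em isoclinic} if there are isomorphisms between their central quotients and between their derived subgroups which respect the commutator maps.

\stm{Lemma 2.1.}{(i) The denominator of $\Pr(G)$ divides $(G:Z(G))^2$.

(ii) Isoclinic groups have the same commuting probability. If $(G:Z(G))=m$, then $G$ is isoclinic to a group of order at most $m^{2m^3+1}$.

(iii) Suppose $G'$ is abelian. The irreducible characters of $G$ lying over a given $\chi\in\widehat{G'}$ have a common degree $d_\chi$, and
\begin{equation}\label{degrees}
\Pr(G)=\frac1{|G'|}\sum_{\chi}d_\chi^{-2}.
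\end{equation}
(iv) If $G'\subseteq Z(G)$, then $d_\chi^2=(G:Z_\chi)$, where $Z_\chi:=\{x:\chi([x,G])=1\}$.}

\pf Whether two elements commute depends only on their cosets modulo the centre. This gives (i) and the first claim of (ii). Every group is isoclinic to one with $Z(G)\subseteq G'$ \cite{Ha}, and $|G'|\le m^{2m^3}$ by the usual quantitative form of Schur's theorem \cite{Ro}. This completes (ii).

If $\theta$ lies over $\chi$, then $\chi^G$ is a summand of $(\theta_{G'})^G=\sum_\lambda\lambda\theta$, where $\lambda$ runs over the linear characters of $G$. So $d_\chi$ is well defined, and
\[
k(G)=\sum_\theta\sum_\chi\frac{\langle\theta,\chi^G\rangle}{\theta(1)}=\sum_\chi\frac{(G:G')}{d_\chi^2}.
\]
Part (iv) is \cite[Theorem 2.31]{I}. \qed

\medskip\noindent{\bf Definition 2.1.} Let $W$ be a finite-dimensional vector space, and let $\sigma:W\to\mathbb{N}_0$ satisfy $\sigma(0)=0$. We call $\sigma$ a {\em rank function} if $\sigma(w)=\rk\phi(w)$ for some linear map $\phi$ from $W$ to a space of matrices. We call $\sigma$ {\em realisable} if $s\sigma$ is a rank function for some integer $s\ge1$. If $W$ has a distinguished non-zero vector, written $1$, we call $p\in W$ {\em tight} if $\sigma(p)+\sigma(1+p)=\sigma(1)$.
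\medskip

Block diagonal matrices show that a sum of rank functions is a rank function.

\stm{Lemma 2.2.}{Let $\sigma$ be a rank function whose tight elements span $W$. Then $\sigma$ is afforded by a map $\phi:W\to\mathrm{End}(X)$ with $\phi(1)=I$, and $\phi(p)$ is idempotent for every tight $p$. If $p,q,p+q$ are tight, then $\phi(p)$ and $\phi(q)$ commute. If also $\sigma(p+q)=\sigma(p)+\sigma(q)$, their product is zero.}

\pf Take any $\phi$ affording $\sigma$. For tight $p$, the column space of $\phi(1)$ is the direct sum of those of $\phi(p)$ and $\phi(1+p)$, and likewise for row spaces. Hence every $\phi(w)$ kills $\ker\phi(1)$ and maps into $X:=\mathrm{im}\,\phi(1)$. Factoring out the kernel, and identifying the quotient with $X$, we may assume $\phi(1)=I$.

If $p$ is tight and $P=\phi(p)$, then the image of $P(I+P)$ lies in $\mathrm{im}\,P\cap\mathrm{im}(I+P)=0$. So $P^2=P$. If $P$, $Q$ and $P+Q$ are idempotent, then $PQ=QP$, and therefore $\rk(P+Q)=\rk P+\rk Q-2\rk PQ$. \qed

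\medskip
The next lemma lets us recover a module from ranks alone. It adapts the argument of Jacobson and Rickart \cite{JR} on Jordan homomorphisms of matrix rings. The $E_{ij}$ are matrix units.

\stm{Lemma 2.3.}{Let $\BB\neq0$ be a finitely presented algebra and $\Sigma\subseteq\BB$ a finite set. There is a finite set $\mathcal{E}$ of pairs of orthogonal idempotents of $M_3(\BB)$ with the following properties.

(i) The span $W$ of these idempotents contains $1$ and $\Sigma E_{12}$. If $p$ is one of them, then $(p,1+p)\in\mathcal{E}$.

(ii) Suppose $\sigma$ is a rank function on $W$ and
\begin{equation}\label{additive}
\sigma(p+q)=\sigma(p)+\sigma(q)\quad\text{for all }(p,q)\in\mathcal{E}.
\end{equation}
Then there is a finite-dimensional $\BB$-module on which each $x\in\Sigma$ has rank $\sigma(xE_{12})$.}

\pf Enlarge $\Sigma$ so that it contains $0$ and $1$, and so that $\BB$ is presented by the generators $\Sigma$ and the relations $x+y=z$ and $xy=z$ which hold among them. Put $\mathcal{M}=M_3(\BB)$.

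The calculation below, carried out for all $x,y\in\Sigma$, uses a finite list of idempotents and orthogonal pairs which does not depend on $\sigma$. Let $\mathcal{E}$ consist of these pairs, together with $(p,1+p)$ whenever $p$ is a listed idempotent or the sum of a listed pair. Then (i) holds. By Lemma 2.2, any $\sigma$ as in (ii) is afforded by a map $\phi$ with $\phi(1)=I$ which takes the listed idempotents to idempotents and the listed pairs to orthogonal pairs. Put $D_i=\phi(E_{ii})$, so that $D_1+D_2+D_3=I$.

Suppose $e,p,q$ are pairwise orthogonal idempotents, $a\in e\mathcal{M}p$ and $b\in e\mathcal{M}q$. Each of the idempotents $p,p+a$ is orthogonal to each of $q,q+b$. By bilinearity,
\begin{equation}\label{kills}
\phi(a)\text{ annihilates }\phi(q)\text{ and }\phi(b)\text{ on both sides.}
\end{equation}
By symmetry the same holds if $a\in p\mathcal{M}e$ and $b\in q\mathcal{M}e$.

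Let $\{i,j,k\}=\{1,2,3\}$ and $A=\phi(xE_{ij})$. Apply \eqref{kills} to the triples
\[
(E_{ii},\,E_{jj},\,E_{kk})\quad\text{and}\quad(E_{ii},\,E_{jj}+E_{kj},\,E_{kk}+E_{kj}).
\]
The first shows that $A$ annihilates $D_k$ and $\phi(xE_{ik})$. The second shows that it annihilates $\phi(xE_{ij}+xE_{ik})$. Hence $A^2=0$. As $E_{ii}+xE_{ij}$ and $E_{jj}+xE_{ij}$ are idempotent, we get $D_iA+AD_i=A=D_jA+AD_j$. Thus
\begin{equation}\label{offdiag}
A=D_iAD_j+D_jAD_i.
\end{equation}
Now put $B=\phi(yE_{jk})$ and $C=\phi(xyE_{ik})$. The matrix $E_{jj}+xE_{ij}+yE_{jk}+xyE_{ik}$ is idempotent, and $C$ annihilates $D_j$, $A$ and $B$ by \eqref{kills}. Squaring $D_j+A+B+C$ therefore gives
\begin{equation}\label{jordan}
AB+BA=C.
\end{equation}
Define the block diagonal matrices
\[
\eta_{ij}(x):=D_i\phi(xE_{ij})D_j\ \oplus\ \big(D_j\phi(xE_{ij})D_i\big)^{T}.
\]
They are additive in $x$. By \eqref{offdiag}, $\rk\eta_{ij}(x)=\sigma(xE_{ij})$. The $(i,k)$ and $(k,i)$ blocks of \eqref{jordan} give $\eta_{ij}(x)\eta_{jk}(y)=\eta_{ik}(xy)$. Put $\pi(x)=\eta_{12}(x)\eta_{21}(1)$. If $x,y,xy\in\Sigma$, then
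\[
\pi(x)\eta_{12}(y)=\eta_{12}(x)\eta_{21}(1)\eta_{13}(y)\eta_{32}(1)=\eta_{13}(xy)\eta_{32}(1)=\eta_{12}(xy).
\]
So $\pi(x)\pi(y)=\pi(xy)$, and the case $y=1$ shows that $\rk\pi(x)=\rk\eta_{12}(x)$. The image of $\pi(1)$ is the required module. \qed

\stm{Lemma 2.4.}{(i) Every finite-dimensional Lie algebra over $\F$ embeds, with the commutator as bracket, in a division ring $D$ of finite dimension over its centre.

(ii) If $D$ is such a ring, $W$ is finite-dimensional and $\phi:W\to M_N(D)$ is linear, then $w\mapsto\rk_D\phi(w)$ is realisable.}

\pf The universal enveloping algebra is a domain containing the Lie algebra. In positive characteristic it is a finite module over a central subalgebra \cite{Ja}. Inverting the non-zero elements of that subalgebra gives (i).

For (ii), regard the $\phi(w)$ as matrices over the centre $K$ of $D$. This multiplies all ranks by $[D:K]$. The entries of these matrices, and the inverses of their non-zero minors, generate a finitely generated subring of $K$. Reduction modulo a maximal ideal preserves the ranks and gives matrices over a finite field $\mathbb{F}_{2^k}$. Restricting scalars to $\F$ multiplies all ranks by $k$. \qed

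\medskip
Disjoint sets $I_0,I_1\subseteq\mathbb{N}_0$ are {\em inseparable} if no decidable set contains $I_1$ and misses $I_0$. Our last lemma is a form of a theorem of Gurevich \cite{Gur}. We include the proof because the shape of the words matters.

\stm{Lemma 2.5.}{There are a free algebra $F=\F\langle\Lambda\rangle$ on a finite alphabet, a finite set $\mathcal{R}\subseteq F$, a letter $a$, words $u,v$ and inseparable sets $I_0,I_1$ such that the words $w_m:=ua^mv$ behave as follows.

(i) If $m\in I_0$, then $w_m$ lies in the ideal $(\mathcal{R})$.

(ii) If $m\in I_1$, then $w_m\ne0$ in some finite-dimensional quotient of $F/(\mathcal{R})$.}

\pf Let $I_i$ be the set of $m$ such that the $m$th program outputs $i$ on input $m$. These sets are inseparable, by diagonalisation. Fix a deterministic Turing machine which accepts $a^m$ for $m\in I_1$ and rejects it for $m\in I_0$.

Following Post \cite{P}, write a configuration as a tape word between two end markers, with a state letter inserted at the head. The initial configurations have the form $ua^mv$. The moves are given by finitely many rewriting rules $\alpha\to\beta$. Applied in either direction, a rule takes configurations to configurations. At most one forward application is possible in any configuration, and none once the machine has halted. Add a letter $h$, and let $\mathcal{R}$ say that $h$ is central, that $\alpha=h\beta$ for each rule, and that the rejecting state is $0$. Then (i) is clear.

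Suppose $w_m$ reaches an accepting configuration $c$ in $T$ moves. Let $\Omega$ consist of all words obtained by inserting $j$ letters $h$, for some $0\le j\le T$, into a configuration which reaches $c$ in exactly $T-j$ moves. This set is finite, contains $w_m$, and does not involve the rejecting state. It is closed under moving a letter $h$ and under the replacements $\alpha\leftrightarrow h\beta$. So its indicator function extends to a linear form on $F$ which kills $(\mathcal{R})$ and all sufficiently long words, but not $w_m$. This proves (ii). \qed

\section{Proof of Main Theorem}

Both parts rest on the following lemma. It says that a very good rational approximation to $\Pr(G)$ is always accounted for exactly by a section of $G$. The quantities $\lambda$ and $\mu$ in the proof are essentially those used by Browning \cite{B}, and the splitting into a main term and a non-negative error goes back to Eberhard \cite{E}. We need the bounds to be polynomial.

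\stm{Lemma 3.1.}{Let $G,H,M$ be as in Theorem 1.1 and put $L=(12M)^{2M+1}$. To each $B\ge M$ one can attach normal subgroups $N=N(B)\supseteq H$ and $K=K(B)\subseteq H'$ of $G$ such that the following hold.

(i) The centre of $N/K$ has index at most $B^L$.

(ii) If a rational $q$ has denominator at most $B$, and $|\Pr(G)-q|\le B^{-L}$, then
\begin{equation}\label{main}
q=\frac{\Pr(N/K)}{|K|\,(G:N)^2}.
\end{equation}
If moreover $q=\Pr(G)$, then $N=G$ and $K=1$.

(iii) If $B_1\ge B^L$, then $N(B)\subseteq N(B_1)$ and $K(B)\supseteq K(B_1)$.}

\pf For $x\in G$ and $\chi\in\widehat{H'}$, put
\[
\lambda(x)=(H/H':C_{H/H'}(x)),\qquad \mu(\chi)=(H:Z_\chi),
\]
where $Z_\chi$ is formed in $H$. Both functions are invariant under conjugation by $G$. Since $\lambda(x)$ depends only on $xH$, together they take at most $2M$ values. Put $A=12M$. By the pigeonhole principle, we can choose $T$ among $B,B^A,\dots,B^{A^{2M}}$ so that none of these values lies in $(T,T^A]$. Note that $B\le T$ and $T^A\le B^L$. Define
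\[
N=\{x\in G:\lambda(x)\le T\},\qquad K=\bigcap_{\mu(\chi)\le T}\ker\chi .
\]
As $\lambda(xy)\le\lambda(x)\lambda(y)$, the choice of $T$ makes $N$ a subgroup. Normality and (iii) are clear.

Let $x_1,\dots,x_m$ be coset representatives for $H$ in $N$, so $m\le M$. Let $Y$ consist of the elements of $H$ which lie in every $Z_\chi$ with $\mu(\chi)\le T$ and commute with every $x_i$ modulo $H'$. Then $(H:Y)\le T^{2M}$, $[Y,H]\subseteq K$ and $(Y:C_Y(x_i))\le|H'|\le M$. The subgroup $C_Y(x_1,\dots,x_m)$ is central in $N$ modulo $K$. Its index in $N$ is at most $M\cdot T^{2M}\cdot M^M\le T^{4M}$, which gives (i).

Let $q^*$ be the right-hand side of \eqref{main}. By Lemma 2.1(i), its denominator is at most $M^3T^{8M}\le T^{8M+3}$. We have
\begin{equation}\label{error}
\Pr(G)-q^*=\frac{|\{(x,y)\in G^2\setminus N^2:xy=yx\}|}{|G|^2}+\frac{k(N)-k(N/K)}{|N|\,(G:N)^2}.
\end{equation}
An element $x\notin N$ has at least $\lambda(x)>T^A$ conjugates, so the first term is at most $2T^{-A}$. An irreducible character $\theta$ of $N$ which is non-trivial on $K$ lies over some $\chi\in\widehat{H'}$ which is non-trivial on $K$. Then $\theta(1)^2\ge\mu(\chi)>T^A$ by Lemma 2.1(iv). So the second term is at most $T^{-A}$.

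Thus $|q-q^*|\le4T^{-A}<T^{-8M-4}$. In view of the denominators, $q=q^*$. Finally, the first term in \eqref{error} vanishes only if $N=G$, and the second only if $K=1$. \qed

\medskip
Part (i) of the Main Theorem follows quickly. The lower bound in \eqref{centre} is Lemma 2.1(i). For the upper bound we may assume that $G$ is non-abelian, so that $b\ge2$. Apply Lemma 3.1 with $q=\Pr(G)$ and $B=b^M$. We get $N=G$, $K=1$ and $(G:Z(G))\le b^{ML}$. Now let a rational $q\in(0,1]$ be given, and take $\epsilon=q$. By Lemma 2.1(ii), every isoclinism class with commuting probability $q$ contains a group whose order is below a computable bound. A finite search finds them all.

We prove part (ii) in four steps. The first two translate realisability into a question about $\PP$. The last two show that the resulting question is undecidable.

\step{Step 1: Values which determine the ranks of the commutator forms.}
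Fix $r\ge1$. Let $M=M(2^{-r})$, let $L$ be as in Lemma 3.1, and put $c=M+r+2$ and $C=cL$. Given an integer $R\ge1$, set
\[
R_j=C^jR\quad(j\ge0),\qquad |v|=\sum_{j:\,v_j=1}R_j\quad(v=(v_1,\dots,v_r)\in\F^r).
\]
The weights $|v|$ are distinct multiples of $R_1$, and $R_1>rR$. Call $\rho:\F^r\to\mathbb{N}_0$ {\em lacunary} if $\rho(0)=0$ and, for some $R$,
\begin{equation}\label{lac}
|v|\le\rho(v)\le|v|+R\quad\text{for all }v.
\end{equation}
Such a function is injective, so $f_\rho(t):=2^{-r}\sum_v t^{\rho(v)}$ has the form \eqref{poly}.

\stm{Lemma 3.2.}{Let $\rho$ be lacunary.

(i) If $\Pr(G)=f_\rho(1/n)$ for a finite group $G$ and an integer $n\ge2$, then $n=2^s$ for some $s$, and $s\rho$ is a rank function.

(ii) If $s\ge1$ and $s\rho$ is a rank function, then $f_\rho(4^{-s})$ is the commuting probability of a $2$-group of class two.}

\pf (i) For $0\le i\le r$, let $V_i$ be spanned by the first $i$ standard basis vectors $e_1,\dots,e_i$. We have $\rho\le2R_i$ on $V_i$ and $\rho\ge R_{i+1}$ outside $V_i$. Put
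\[
q_i=2^{-r}\sum_{v\in V_i}n^{-\rho(v)},\qquad B_i=n^{cR_i}.
\]
Then $B_i\ge M$, and $q_i$ has denominator at most $2^rn^{2R_i}\le B_i$. Also
\[
0\le\Pr(G)-q_i\le n^{-R_{i+1}}=B_i^{-L},\qquad B_i^L\le B_{i+1}.
\]
By Lemma 3.1, the $q_i$ are given by \eqref{main} for normal subgroups $N_0\subseteq\dots\subseteq N_r$ and $H'\supseteq K_0\supseteq\dots\supseteq K_r$. The $q_i$ are distinct, so the pairs $(N_i,K_i)$ are distinct. Hence the integer $(G:N_i)|K_i|$ drops by a factor of at least $2$ at each step, and $(G:N_0)|K_0|\ge2^r$. On the other hand,
\[
2^{-r}=q_0=\frac{\Pr(N_0/K_0)}{|K_0|\,(G:N_0)^2}.
\]
This forces $N_0=G$, $|K_0|=2^r$ and $\Pr(G/K_0)=1$. So $G'=K_0=H'$ is abelian. Moreover $K_r=1$, and each $K_i/K_{i+1}$ has order $2$ and is therefore central in $G/K_{i+1}$. Thus $G$ is nilpotent, and is the direct product of a $2$-group and an abelian group. In particular its character degrees are powers of $2$.

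Formula \eqref{degrees} now reads
\[
\sum_{\chi\in\widehat{G'}}d_\chi^{-2}=\sum_{v\in\F^r}n^{-\rho(v)}.
\]
As $\rho$ is injective, the right-hand side has denominator exactly $n^{\max\rho}$. So $n=2^s$, and this number has $2^r$ ones in its binary expansion. The left-hand side is a sum of $2^r$ powers of $2$, which must therefore be distinct. Hence there is a bijection $\tau:\widehat{G'}\to\F^r$ with $d_\chi^2=2^{s\rho(\tau\chi)}$.

The degree $d_\chi$ is unchanged if $\chi$ is replaced by $\overline\chi$ or by a $G$-conjugate. Since the degrees are distinct, every $\chi$ is real and $G$-invariant. So $G'$ is central and elementary abelian, and $G/Z(G)$ is a vector space over $\F$. Each $\chi$ gives a bilinear form $\chi([x,y])$ on this space, which depends linearly on $\chi$. By Lemma 2.1(iv), its rank is $s\rho(\tau\chi)$.

It remains to show that $\tau$ is linear. Put $\chi_j=\tau^{-1}(e_j)$ and $\psi(v)=\prod_j\chi_j^{v_j}$. Rank is subadditive, so \eqref{lac} gives
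\[
|\tau\psi(v)|\le\rho(\tau\psi(v))\le\sum_{j:\,v_j=1}\rho(e_j)\le|v|+rR .
\]
As $R_1>rR$, this means that $|\tau\psi(v)|\le|v|$. In particular $\chi_j\notin\psi(V_{j-1})$, so $\psi$ is an isomorphism. Then $\tau\psi$ is a permutation which never increases the weight. The weights are distinct, so it is the identity.

(ii) Let $\phi$ afford $s\rho$, with values in the $a\times b$ matrices. For $x\in\F^a$ and $y\in\F^b$, let $\beta(x,y)$ be the linear form $v\mapsto x^T\phi(v)y$. Make $\F^a\times\F^b\times(\F^r)^*$ into a group $G$ of class two by
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+\beta(x,y')).
\]
These two elements commute if and only if $\beta(x,y')+\beta(x',y)=0$. Writing $\mathbb{E}$ for averages, orthogonality of characters gives
\[
\Pr(G)=\mathbb{E}_v\Big(\mathbb{E}_{x,y}(-1)^{x^T\phi(v)y}\Big)^2=\mathbb{E}_v\,4^{-s\rho(v)}=f_\rho(4^{-s}).\qed
\]

\step{Step 2: Making a function lacunary.}
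It is easy to add large scalar blocks to a matrix space. The difficulty is to add them so that every realisation of the new ranks must split them off again.

\stm{Lemma 3.3.}{Let $W$ be a finite-dimensional space with a distinguished vector $1\neq0$. There are an integer $r$ and an algorithm with the following property. Given $R\ge1$ and a function $\sigma:W\to\{0,\dots,R\}$ with $\sigma(0)=0$ whose tight elements span $W$, the algorithm returns a lacunary $\rho$ on $\F^r$, with parameter $R$, which is realisable if and only if $\sigma$ is.}

\pf Let $k=\dim W$, choose $l\ge2$ with $2^l>k+l$, and put $r=k+l$ and $V=W\oplus\F^l$. Take a basis $\alpha_1,\dots,\alpha_k$ of $W^*$ with all $\alpha_i(1)=1$. Take distinct non-zero linear forms $\zeta_1,\dots,\zeta_r$ on $\F^l$ such that the first $l$ are a basis and $\zeta_{l+1}=\zeta_1+\zeta_2$. Define linear forms on $V$ by
\[
\xi_j=(\alpha_1,\zeta_j)\quad(1\le j\le l),\qquad \xi_{l+i}=(\alpha_i,\zeta_{l+i})\quad(1\le i\le k).
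\]
Since $\xi_1+\xi_2+\xi_{l+1}=(\alpha_1,0)$, they span $V^*$. We use them as coordinates to identify $V$ with $\F^r$. For $w\in W$ and $z\in\F^l$, put
\[
\rho(w+z)=\sigma(w)+|w+z| .
\]
This is lacunary. The weight $|\cdot|$ is a rank function, afforded by diagonal matrices. So $\rho$ is realisable if $\sigma$ is.

Conversely, suppose $s\rho$ is a rank function. As all $\xi_j(1)=1$, the element $w+z$ is tight for $\rho$ whenever $w$ is tight for $\sigma$. This includes $w=0$. By Lemma 2.2, $s\rho$ is afforded by some $\phi:V\to\mathrm{End}(X)$ with $\phi(1)=I$, and the $\phi(z)$ are idempotents commuting with all of $\phi(V)$. So $X$ is a direct sum of invariant subspaces $X_\zeta$, $\zeta\in(\F^l)^*$, where $\phi(z)$ acts on $X_\zeta$ as the scalar $\zeta(z)$.

For tight $w\in W$, put $\Delta_\zeta(w)=\dim X_\zeta-2\rk(\phi(w)|_{X_\zeta})$. Adding $I$ to an idempotent reverses the sign of this quantity. Hence, for all $z$,
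\begin{align*}
\sum_\zeta(-1)^{\zeta(z)}\Delta_\zeta(w)&=s\rho(1)-2s\rho(w+z)\\
&=s\sigma(1)-2s\sigma(w)+\sum_{j=1}^r sR_j(-1)^{\xi_j(w)}(-1)^{\zeta_j(z)}.
\end{align*}
Compare the coefficients of the non-trivial characters of $\F^l$. Taking $w=0$, we find that $\dim X_{\zeta_j}=sR_j$, and that $X_\zeta=0$ for every other $\zeta\ne0$. For general tight $w$, we find that the idempotent $\phi(w)$ acts on $X_{\zeta_j}$ as the scalar $\xi_j(w)$. By linearity this holds for all $w\in W$. Subtracting these blocks, we see that $\phi(w)$ has rank $s\sigma(w)$ on $X_0$. \qed

\step{Step 3: An algebra whose modules read the input of a Turing machine.}
Keep the notation of Lemma 2.5. In an algebra, $[\cdot,\cdot]$ denotes the ring commutator. If an algebra has given elements $x'$, for $x\in\Lambda$, we make it a left $F$-module by the rule $x*b=[x',b]$.

Let $\BB$ be the algebra with generators $x',x''$ ($x\in\Lambda$) and $z,y,e,S,U,P_0,\dots,P_3$, subject to the following relations.

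\begin{itemize}
\item[(R1)] $[x_1',x_2'']=0$ and $[x',z]=[x'',z]$ for all $x,x_1,x_2\in\Lambda$, and $g*z=0$ for all $g\in\mathcal{R}$.
\item[(R2)] $e$ and $S$ commute with each other, with $z$ and with every $x'$. Also $e^2=e$, $ey=ye$, $US=SU$ and $S=U(1+e)P_0$.
\item[(R3)] $Sy=(a*y)S$, \ $(y+v*z)e=P_1S$, \ and \ $e=(u*y)P_2+SP_3$.
\end{itemize}

The relations (R1) imitate Mihailova's fibre product \cite{M}. The relations (R2) allow three ranks to fix the size of the Jordan blocks of $S$ on the image of $e$. The relations (R3) compute $w_m*z$ along such a block.

\stm{Lemma 3.4.}{Let $m\ge0$ and $N=\binom{m+2}{2}$.

(i) Suppose that $1,e,Se$ have ranks $sN,\ s(m+1),\ sm$ on some $\BB$-module $Y$, where $s\ge1$. Then $m\notin I_0$.

(ii) If $m\in I_1$, there is a homomorphism $\BB\to M_N(D)$, with $D$ as in Lemma 2.4, under which $1,e,Se$ have $D$-ranks $N,\ m+1,\ m$.}

\pf (i) The set $\{g\in F:g*z=0\}$ is a left ideal. It is also a right ideal, since (R1) gives $(gx)*z=g*[x'',z]=[x'',g*z]$. So it contains $(\mathcal{R})$, and by Lemma 2.5(i) it suffices to show that $w_m*z\ne0$.

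By (R2), $S^{j+1}=US^j(1+e)P_0$. Hence $\rk S^{j+1}\le\rk S^j-\rk S^je$ on $Y$, and
\[
\sum_{j\ge0}\rk S^je\le\dim Y=sN .
\]
The space $Y_0=eY\cap\ker S$ has dimension $s$, so $\rk S^je\ge s(m+1-j)$. For $0\le j\le m$ these lower bounds already sum to $sN$. Therefore $S^me\ne0$ and $S^{m+1}e=0$.

Since $S$ commutes with the $x'$, the first relation in (R3) gives $S(g*y)=((ga)*y)S$ for all $g\in F$. Multiplying the third relation on the left by $S^me$, we obtain
\[
0\neq S^me=((ua^m)*y)\,S^meP_2 .
\]
The image of $S^me$ lies in $Y_0$, so $(ua^m)*y$ is non-zero on $Y_0$. But $Y_0$ is invariant under $z$ and the $x'$, and $y$ agrees with $v*z$ on $Y_0$ by the second relation. So $(ua^m)*y$ agrees there with $w_m*z$, which is therefore non-zero.

(ii) Let $\overline F$ be the quotient given by Lemma 2.5(ii). In the Lie algebra $M_2(\overline F)$, put
\[
x'=\bar xE_{11},\qquad x''=\bar xE_{22},\qquad z=E_{12}.
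\]
Then $g*z=\bar gE_{12}$ for all $g\in F$. So (R1) holds and $w_m*z\ne0$. Both statements involve only sums and brackets, so they persist in the division ring $D$ of Lemma 2.4(i).

Take a right $D$-space with basis $b_{ij}$, $0\le j\le i\le m$, and let $x',x'',z$ act as scalar matrices. Reading $b_{ij}$ as $0$ outside this range, put
\[
Sb_{ij}=b_{i,j-1},\qquad Ub_{ij}=b_{i+1,j},\qquad P_0b_{ij}=b_{i-1,j-1}.
\]
Let $e$ be the coordinate projection onto the span of $b_{m0},\dots,b_{mm}$. Then (R2) holds, apart from the relation involving $y$, and the three ranks are as stated.

Let $y$ be the diagonal matrix with entry $(a^jv)*z$ at $b_{mj}$ and zeros elsewhere. Then $ey=ye$ and $Sy=(a*y)S$. The matrix $(y+v*z)e$ kills $\ker S$, so a suitable $P_1$ exists. Finally, $u*y$ is diagonal with the invertible entry $w_m*z$ at $b_{mm}$. So the images of $u*y$ and $S$ together span a space containing the image of $e$, and suitable $P_2,P_3$ exist. \qed

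\step{Step 4: Conclusion.}
Apply Lemma 2.3 to $\BB$ and $\Sigma=\{1,e,Se\}$. This gives $\mathcal{E}$ and $W$, and then Lemma 3.3 gives $r$. None of these finite objects depends on $m$.

Given $m$, put $N=\binom{m+2}{2}$. Let $\mathcal{L}_m$ be the list of all $\sigma:W\to\{0,\dots,3N\}$ which satisfy $\sigma(0)=0$, the equations \eqref{additive}, and
\[
\sigma(E_{12})=N,\qquad\sigma(eE_{12})=m+1,\qquad\sigma(SeE_{12})=m .
\]
This list is finite and computable from $m$. By Lemma 2.3(i), the tight elements of each member span $W$.

If $m\in I_0$, no member of $\mathcal{L}_m$ is realisable, by Lemmas 2.3(ii) and 3.4(i). If $m\in I_1$, then Lemma 3.4(ii) gives a homomorphism $M_3(\BB)\to M_{3N}(D)$. The $D$-rank, restricted to $W$, belongs to $\mathcal{L}_m$, and it is realisable by Lemma 2.4(ii). This is the purpose of the division ring: however long the machine runs, all the ranks are integers between $0$ and $3N$.

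For each $\sigma\in\mathcal{L}_m$, form $\rho$ as in Lemma 3.3, with $R\ge3N$ so large that $2^{-R}<\delta$. Then $f_\rho(1/2)<2^{-r}+\delta$. By Lemmas 3.2 and 3.3, the following hold.

\begin{itemize}
\item If $m\in I_0$, then none of these polynomials has $f_\rho(1/n)\in\PP$ for any $n\ge2$.
\item If $m\in I_1$, then for one of them $f_\rho(1/n)$ is the commuting probability of a $2$-group of class two for infinitely many $n$. Indeed, the integer $s$ in Lemma 3.2(ii) may be replaced by any multiple.
\end{itemize}

An algorithm for any version of the problem would therefore separate $I_0$ from $I_1$, which is impossible. The Main Theorem is proved. \qed

\medskip
\noindent{\sc Proof of Corollary 1.3:} (i) Suppose there were such a finite list of polynomials $g$. Let $f$ be as in \eqref{poly}, with $f(1/2)<2^{-r}+\delta$. The denominator of $f(1/n)$ is divisible by $n$, so a $2$-group can take this value only if $n=2^s$. Thus the problem for $2$-groups reduces to finitely many equations
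\[
f(2^{-s})=g(2^{-s_1},\dots,2^{-s_k}),\qquad s\ge1 .
\]
After clearing denominators, each is a linear relation with integer coefficients among powers of $2$, whose exponents are linear in the unknowns. Its solubility is decidable, because the first-order theory of $(\mathbb{N}_0,+,x\mapsto2^x)$ is decidable \cite{S}. This contradicts the Main Theorem.

(ii) Given a computable bound on $n$, we could test each candidate $f(1/n)$ by part (i) of the Main Theorem, contrary to part (ii). \qed

\section{Discussion}

We have not estimated $r$, and the value given by our proof is very large. Rusin's list shows that nothing like Corollary 1.3(i) occurs above $11/32$. It would be interesting to know how far below that threshold finite lists of values continue to exist. In view of Step 1, a natural first problem is to find the least dimension in which realisability becomes undecidable.

The corollary concerns lists whose parameters occur as exponents. Some such restriction is needed, since by Matiyasevich's theorem every recursively enumerable set of rationals, $\PP$ included, has a Diophantine description. Part (ii) of the Main Theorem has no such restriction. It shows that no description of $\PP$, of whatever form, allows one to test for one-parameter families.

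The argument also applies to finite rings. A ring $A$ has the same commuting probability as the group $A\times A$ with product $(x,z)(x',z')=(x+x',z+z'+xx')$. Conversely, the value in Lemma 3.2(ii) is taken by the ring with product $(x,y,z)(x',y',z')=(0,0,\beta(x,y'))$. So part (ii) of the Main Theorem holds for finite rings, with the same $r$.

Finally, the algorithm in part (i) is an exhaustive search, and our exponent $C_\epsilon$ is surely far too large. We do not know its true order of growth, nor the computational complexity of deciding membership of $\PP$.

\end{document}
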